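\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Optimal Harnack Inequalities for Stochastic Evolution Equations with Monotone Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal dimension-free Harnack inequality for stochastic evolution equations with strongly dissipative drift and additive noise. The exponent is quadratic in the distance between the starting points, also for degenerate drifts, and the range of the noise need not contain the energy space. One family of examples shows that the exponent is attained for all distances and all short times, and that the strong Feller property can fail for every parameter outside our range. The results apply to stochastic $p$-Laplace and porous media equations with any degenerate exponent in dimension two, and with subcritical exponents in higher dimensions. Earlier results for these equations required dimension one. We also show that the Harnack inequality can fail for these two equations when the noise is too smooth.
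\end{abstract}

\section{Introduction and main results}

Wang \cite{W97} introduced the dimension-free Harnack inequality for diffusions on manifolds. It compares $(P_tF(y))^p$ with $P_tF^p(x)$, and it leads to the strong Feller property, heat kernel bounds and contractivity properties of the semigroup. Using the coupling by change of measure from \cite{ATW}, it was proved for stochastic porous media equations in \cite{W07} and for fast diffusion equations in \cite{LW}. Liu \cite[Theorem 1.2]{L09} extended it to general strongly dissipative drifts; see also \cite[Theorem 2.2.1]{W13}. Later work concerns gradient estimates \cite{W15a}, convergence rates \cite{W15b}, and the strong Feller property or asymptotic log-Harnack inequalities for multiplicative noise \cite{Z14,L20}.

Liu's theorem has two limitations. First, the range of the Hilbert--Schmidt noise coefficient must contain the energy space. For the classical $p$-Laplace and porous media equations this confines the theory to one space dimension, as the recent survey \cite{BT} records for the former. Second, for degenerate drifts the distance enters with a power smaller than two, so the inequality gives only H\"older continuity of $P_tF$. The purpose of this paper is to remove the condition on the range and to find the optimal dependence on distance and time.

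We work in the variational framework. Let $V\subset H\subset V^*$ be a Gelfand triple, with $H$ a separable Hilbert space and $V$ a separable reflexive Banach space. We write $\|\cdot\|$ for the norm of $H$ and $\la\cdot,\cdot\ra$ for inner products and for the dualization. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $(U,|\cdot|)$, and let $(L_2(U;H),\|\cdot\|_2)$ be the space of Hilbert--Schmidt operators. Consider
\begin{equation}\label{eq}
\dd X_t=A(t,X_t)\,\dd t+B_t\,\dd W_t,\qquad X_0=x\in H,
\end{equation}
where $A:[0,\infty)\times V\to V^*$ and $B:[0,\infty)\to L_2(U;H)$ are deterministic and measurable, and $\|B_t\|_2$ is locally bounded. The couplings below require the following standard result for state-dependent noise.

\begin{lem}[\cite{KR}; {\cite[Theorems 4.2.4, 4.2.5]{PR}}]\label{KR}
Let $A:[0,T]\times V\to V^*$ and $\Sigma:[0,T]\times V\to L_2(U;H)$ be measurable. Suppose that for some $q>1$, $c,K>0$ and $0\le f\in L^1(0,T)$, and all $u,v,w\in V$, $t\le T$,
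\begin{enumerate}
\item[$(A1)$] $\lambda\mapsto\la A(t,u+\lambda v),w\ra$ is continuous;
\item[$(A2)$] $2\la A(t,u)-A(t,v),u-v\ra+\|\Sigma(t,u)-\Sigma(t,v)\|_2^2\le K\|u-v\|^2$;
\item[$(A3)$] $2\la A(t,u),u\ra+\|\Sigma(t,u)\|_2^2+c\|u\|_V^q\le f_t+K\|u\|^2$;
\item[$(A4)$] $\|A(t,u)\|_{V^*}\le f_t^{(q-1)/q}+K\|u\|_V^{q-1}$.
\end{enumerate}
Then $\dd X=A(t,X)\dd t+\Sigma(t,X)\dd W$ has a unique solution for every starting point in $H$. Its paths lie in $C([0,T];H)\cap L^q(0,T;V)$, and It\^o's formula holds for the squared $H$-norm of such processes.
\end{lem}

Throughout, \eqref{eq} satisfies $(A1)$--$(A4)$ for every $T$. Since the noise is additive, $(A2)$ gives pathwise uniqueness among all solutions with paths in the above space. Such a solution is therefore a function of the driving Wiener process, and its law is unique \cite{RSZ}. We write $P_{s,t}$ for the Markov transition operators and $P_t=P_{0,t}$.

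As in \cite{L09}, we assume that
\begin{equation}\label{dis}
2\la A(t,u)-A(t,v),u-v\ra\le-\delta_tN(u-v)+\gamma_t\|u-v\|^2,\qquad u,v\in V,
\end{equation}
where $N:V\to[0,\infty)$. The functions $\delta,\gamma$, and $\xi$ below, are continuous, and $\delta,\xi>0$. Fix $\alpha\ge2$ and $\sigma>0$, and put
$$\theta:=\sigma+2-\alpha .$$
Let $\|u\|_{B_t}=\inf\{|z|:B_tz=u\}$. The non-degeneracy condition of \cite{L09} reads
\begin{equation}\tag{C0}\label{C0}
N(u)\ge\xi_t\|u\|_{B_t}^\sigma\|u\|^{\alpha-\sigma},
\end{equation}
with $\sigma\ge2$ and $\theta>0$. We replace it by one of two weaker conditions, required for all $t\ge0$ and $u\in V\setminus\{0\}$. The first involves the adjoint of $B_t$ instead of its inverse:
\begin{equation}\tag{C1}\label{C1}
N(u)\,|B_t^*u|^\sigma\ge\xi_t\|u\|^{\alpha+\sigma}.
\end{equation}
The second asks that $u$ can be approximated from the range of $B_t$. For $\ep>0$ define $\omega_t(\ep,u)\in(0,1]$ by
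$$\omega_t(\ep,u)^2\|u\|^2:=\inf_{z\in U}\big\{\|u-B_tz\|^2+\ep^2|z|^2\big\}=\big\la\ep^2(B_tB_t^*+\ep^2)^{-1}u,u\big\ra .$$
The condition is that, for some constant $k>0$,
\begin{equation}\tag{C2}\label{C2}
N(u)\ge\xi_t\,\ep^{-\sigma}\omega_t(\ep,u)^k\|u\|^\alpha\qquad\text{for all }\ep>0 .
\end{equation}

\begin{rem}\label{R1}
(1) Condition \eqref{C0} implies \eqref{C1} with the same $\xi$, because $\|u\|^2\le\|u\|_{B_t}|B_t^*u|$. It implies \eqref{C2} with $k=\sigma$, because $\omega_t(\ep,u)\|u\|\le\ep\|u\|_{B_t}$.

(2) Condition \eqref{C2} implies \eqref{C1} with $2^{-k/2}\xi$ in place of $\xi$. Indeed, Jensen's inequality for the spectral measure of $B_tB_t^*$ gives $\omega_t(\ep,u)^2\ge\ep^2/(\ep^2+|B_t^*u|^2\|u\|^{-2})$. Hence $B_t^*u\ne0$, and we take $\ep=|B_t^*u|/\|u\|$.

(3) Nothing is lost by assuming $\alpha\ge2$. Condition \eqref{C1} gives $N\ge c\|\cdot\|^\alpha$. Applying \eqref{dis} on $n$ equal pieces of the segment $[v,u]$ then bounds its left side by $-c\delta_tn^{2-\alpha}\|u-v\|^\alpha+\gamma_t\|u-v\|^2$. For $\alpha<2$ this tends to $-\infty$.
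\end{rem}

We prove the Harnack inequality in the stronger isoperimetric form of \cite{BL,BGL}. Let $\Phi$ be the standard normal distribution function, and set
$$\D_{s,t}(x,y):=\sup_F\big|\Phi^{-1}(P_{s,t}F(x))-\Phi^{-1}(P_{s,t}F(y))\big|,\qquad \D_t:=\D_{0,t},$$
where $F$ runs over the measurable functions with values in a compact subset of $(0,1)$. By Lemma \ref{L1} below, a bound $\D_t(x,y)\le L$ implies, for positive measurable $F$ and $p>1$,
\begin{equation}\label{Har}
(P_tF(y))^p\le P_tF^p(x)\exp\Big[\frac{pL^2}{2(p-1)}\Big],\qquad P_t\log F(y)\le\log P_tF(x)+\frac{L^2}2,
\end{equation}
and, for Borel sets $M$,
\begin{equation}\label{TV}
|P_t1_M(x)-P_t1_M(y)|\le2\Phi(L/2)-1\le L/\sqrt{2\pi}.
\end{equation}

\begin{thm}\label{T1}
Assume \eqref{dis} and \eqref{C1} with $\sigma>\alpha-2$. Then $P_t$ is strong Feller for $t>0$, and
$$\D_t(x,y)^2\le2C(t)\|x-y\|^{2\theta/\sigma},\qquad x,y\in H,$$
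where, with $\Gamma_s=\int_0^s\gamma_u\,\dd u$,
$$C(t)=\frac{2^{\frac2\sigma-1}\sigma^2}{\theta^{2+\frac2\sigma}}\Big(\int_0^t\big(\delta_s\xi_se^{-\theta\Gamma_s/2}\big)^{\frac2{\sigma+2}}\dd s\Big)^{-\frac{\sigma+2}\sigma}.$$
In particular $(P_tF(y))^p\le P_tF^p(x)\exp\big[\frac p{p-1}C(t)\|x-y\|^{2\theta/\sigma}\big]$.
\end{thm}

The power $2\theta/\sigma$ is the one in \cite{L09}, but \eqref{C0} and the restriction $\sigma\ge2$ are no longer needed. For $\sigma\ge2$, H\"older's inequality shows that $C(t)$ is less than a quarter of the constant obtained there. When $\alpha>2$ this power is smaller than two, and our main result improves it. Define
\begin{equation}\label{Psi}
\Psi(t,r):=\min\Big\{\frac{r^2}{t^{(\sigma+2)/\theta}},\ \ \frac{r^{2\theta/\sigma}}{t^{(\sigma+2)/\sigma}},\ \ \frac1{t^{\alpha/(\alpha-2)}}\Big\},
\end{equation}
where the last entry is omitted if $\alpha=2$.

\begin{thm}\label{T2}
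Assume \eqref{dis} and \eqref{C2} with $\sigma>\alpha-2$. For every $T>0$ there is a constant $C$ such that
$$\D_t(x,y)^2\le C\,\Psi(t,\|x-y\|),\qquad x,y\in H,\ 0<t\le T .$$
In particular, for all $p>1$ and positive measurable $F$,
\begin{equation}\label{quad}
(P_tF(y))^p\le P_tF^p(x)\exp\Big[\frac{Cp}{p-1}\,\frac{\|x-y\|^2}{t^{(\sigma+2)/(\sigma+2-\alpha)}}\Big].
\end{equation}
\end{thm}

\begin{rem}
(1) By Remark \ref{R1}, Theorem \ref{T2} applies whenever the theorem of \cite{L09} does, for deterministic coefficients. To our knowledge \eqref{quad} is new for $\alpha>2$ even under \eqref{C0}. Under \eqref{C0}, a bound corresponding to the last entry of \eqref{Psi} appears in \cite{W15b}.

(2) By \eqref{Har} with $p=2$, the density of $P_t(y,\cdot)$ with respect to $P_t(x,\cdot)$ has variance at most $e^{L^2}-1$. Hence, for bounded measurable $F$ and $t\le T$,
$$\limsup_{y\to x}\frac{|P_tF(y)-P_tF(x)|^2}{\|x-y\|^2}\le\frac C{t^{(\sigma+2)/\theta}}\big(P_tF^2(x)-(P_tF(x))^2\big).$$
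Wang \cite[Theorem 2.1]{W15a} proved a gradient estimate with this rate, in terms of $\|F\|_\infty$, under \eqref{C0} with $\sigma>2(\alpha-1)$. For $\alpha-2<\sigma\le2(\alpha-1)$ he obtained H\"older or log-Lipschitz estimates. He also allows an additional multiplicative noise, which we do not treat.
\end{rem}

Neither the function $\Psi$ nor the range of $\sigma$ can be improved.

\begin{thm}\label{T3}
For all $\alpha\ge2$ and $\sigma>0$ there is a time-independent equation \eqref{eq} that satisfies \eqref{dis} and \eqref{C2} with $N=\|\cdot\|_V^\alpha$ and $\gamma=0$, and has the following properties.

(i) If $\sigma>\alpha-2$, there is $c>0$ such that for all $t\in(0,1]$, $r>0$ and $p>1$ one can find $y$ with $\|y\|=r$ and a positive function $F$ with
$$(P_tF(y))^p\ge P_tF^p(0)\,e^{c\Psi(t,r)},\qquad P_tF^p(0)<\infty .$$

(ii) If $\sigma\le\alpha-2$, there is a sequence $y^j\to0$ such that $P_t(y^j,\cdot)$ and $P_t(0,\cdot)$ are mutually singular for all $j$ and $t>0$. In particular, $P_t$ is not strong Feller.
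\end{thm}

The ergodic consequences found in \cite{L09,W15b} for $\alpha>2$ persist under \eqref{C1}.

\begin{thm}\label{T4}
Let the assumptions of Theorem \ref{T1} hold with $\alpha>2$ and time-independent coefficients. Then $\{P_t\}$ is irreducible and has a unique invariant probability measure $\mu$, which has full support. There are $C,\lambda>0$ such that for $F\in L^2(\mu)$,
\begin{align*}
\sup_x|P_tF(x)|&\le\exp\big[Ct^{-\alpha/(\alpha-2)}\big]\,\|F\|_{L^2(\mu)},&&0<t\le1,\\
\sup_x|P_tF(x)-\mu(F)|&\le Ce^{-\lambda t}\|F\|_{L^2(\mu)},&&t\ge1 .
\end{align*}
\end{thm}

Section 2 contains the proofs. In Section 3 we verify \eqref{C2} for concrete equations in dimension $d\ge1$. We also show there that some bound on the smoothness of the noise is necessary for these equations, and we state which cases remain open.

\section{Proofs of the main theorems}

Constants $c,C>0$ may change from line to line.

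\subsection{Proof of Theorem \ref{T1}}

The coupling in \cite{W07,L09} pushes the second process in the direction $X-Y$, which must then lie in the range of $B$. We push it in the direction $BB^*(X-Y)$. If $B^*(X-Y)$ is small, the push is ineffective, but then \eqref{C1} makes the dissipation large. The feedback $BB^*$ is classical in control theory, and the balance between control and dissipation is the principle behind the method of Lebeau and Robbiano \cite{LeR}. See \cite{LX} for a related use of observability to obtain the asymptotic strong Feller property.

We begin with two known facts about Gaussian shifts; for the first compare \cite{BGL}.

\begin{lem}\label{L1}
(a) If $\D_t(x,y)\le L$, then \eqref{Har} and \eqref{TV} hold.

(b) Let $\zeta$ be progressively measurable with $\int_0^t|\zeta_s|^2\dd s\le L^2$, where $L>0$ is a constant, and let $R=\exp\big[-\int_0^t\la\zeta_s,\dd W_s\ra-\frac12\int_0^t|\zeta_s|^2\dd s\big]$. Then
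$$\E[RG]\le\Phi\big(\Phi^{-1}(\E G)+L\big)$$
for every $\F_t$-measurable $G$ with values in $(0,1)$.
\end{lem}

\begin{proof}
Let $Z$ be a standard normal variable independent of $\F_t$.

(a) Write $\mu=P_t(x,\cdot)$ and $\nu=P_t(y,\cdot)$. Taking $F=c+(1-2c)1_M$ and $c\downarrow0$ gives $\nu(M)\le\Phi(\Phi^{-1}(\mu(M))+L)$. Together with the symmetric inequality this gives \eqref{TV}. For bounded positive $F$, choose a nondecreasing $g$ such that $g(Z)$ has the law of $F$ under $\mu$. Each set $\{g>c\}$ is a half-line, so $\nu(F>c)\le\PP(g(Z+L)>c)$. Hence, for increasing $\varphi$,
$$\nu(\varphi(F))\le\E\big[\varphi(g(Z))\,e^{LZ-L^2/2}\big].$$
Now \eqref{Har} follows from H\"older's inequality with $\varphi(u)=u$, and from the entropy inequality with $\varphi=\log$. Truncation removes the boundedness of $F$.

(b) Put $S=-\int_0^t\la\zeta_s,\dd W_s\ra+(L^2-\int_0^t|\zeta_s|^2\dd s)^{1/2}Z$. Then $\E e^{\lambda S}=e^{\lambda^2L^2/2}$ for all $\lambda$, so $S\sim N(0,L^2)$. Also $\E[e^{S-L^2/2}\,|\,\F_t]=R$. With $a=\Phi^{-1}(\E G)$ we have $\PP(S\ge-aL)=\E G$ and
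$$(e^S-e^{-aL})(G-1_{\{S\ge-aL\}})\le0 .$$
Taking expectations gives $\E[RG]\le\E[e^{S-L^2/2}1_{\{S\ge-aL\}}]=\Phi(a+L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $t>0$ and $x\ne y$. Put
$$w_s=\delta_s\xi_se^{-\theta\Gamma_s/2},\qquad I=\int_0^tw_s^{\frac2{\sigma+2}}\dd s,\qquad m_s=\frac\sigma2\Big(\frac2{\theta I}\Big)^{\frac{\sigma+1}\sigma}\|x-y\|^{\frac\theta\sigma}\,w_s^{\frac1{\sigma+2}}.$$
Then $L^2:=\int_0^tm_s^2\,\dd s=2C(t)\|x-y\|^{2\theta/\sigma}$. The map $g_n(z)=z/\max\{|z|,1/n\}$ is Lipschitz on $U$, with $|g_n|\le1$ and $\la g_n(z),z\ra\ge|z|-1/n$. Let $X$ solve \eqref{eq} and consider
$$\dd Y_s=\big(A(s,Y_s)+B_s\zeta_s\big)\dd s+B_s\,\dd W_s,\qquad\zeta_s=m_sg_n\big(B_s^*(X_s-Y_s)\big),\qquad Y_0=y .$$
The added drift is bounded and Lipschitz, so Lemma \ref{KR} applies to the pair $(X,Y)$. For $h=X-Y$ we obtain from \eqref{dis}
$$\frac{\dd}{\dd s}\|h_s\|^2\le\gamma_s\|h_s\|^2-\delta_sN(h_s)-2m_s|B_s^*h_s|+\frac{2m_s}n .$$
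The weighted arithmetic-geometric mean inequality and \eqref{C1} give
$$\delta_sN(h_s)+2m_s|B_s^*h_s|\ge(\sigma+1)\big(\delta_s\xi_s\|h_s\|^{\alpha+\sigma}\big)^{\frac1{\sigma+1}}\Big(\frac{2m_s}\sigma\Big)^{\frac\sigma{\sigma+1}}.$$
Let $\nu=\frac{\alpha+\sigma}{2\sigma+2}$, so that $1-\nu=\frac\theta{2\sigma+2}>0$. Then $z_s=e^{-\Gamma_s}\|h_s\|^2$ satisfies
$$z_s'\le-K_sz_s^\nu+\frac{2m_se^{-\Gamma_s}}n,\qquad K_s=(\sigma+1)\,w_s^{\frac1{\sigma+1}}\Big(\frac{2m_s}\sigma\Big)^{\frac\sigma{\sigma+1}},$$
and the choice of $m$ gives $(1-\nu)\int_0^tK_s\,\dd s=z_0^{1-\nu}$.

The function $\tilde z_s=z_s-\frac2n\int_0^sm_ue^{-\Gamma_u}\dd u$ is nonincreasing, and $\tilde z'\le-K\tilde z^\nu$ while it is positive. If $\tilde z_t>0$, integration would give $\tilde z_t^{1-\nu}\le z_0^{1-\nu}-(1-\nu)\int_0^tK_s\dd s=0$, a contradiction. Thus $\tilde z_t\le0$, and so $\|X_t-Y_t\|^2\le C/n$ almost surely, with a deterministic $C$ independent of $n$.

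Since $\int_0^t|\zeta_s|^2\dd s\le L^2$, Girsanov's theorem shows that $W+\int_0^\cdot\zeta_s\dd s$ is a cylindrical Wiener process under $R\PP$, with $R$ as in Lemma \ref{L1}(b). Under this measure $Y$ solves \eqref{eq} from $y$. For Lipschitz $F$ with values in $[c,1-c]$ it follows that
$$P_tF(y)=\E[RF(Y_t)]\le\E[RF(X_t)]+O(n^{-1/2})\le\Phi\big(\Phi^{-1}(P_tF(x))+L\big)+O(n^{-1/2}).$$
Let $n\to\infty$. The inequality extends to measurable $F$ with values in $[c,1-c]$ by approximation in $L^1(P_t(x,\cdot)+P_t(y,\cdot))$. By symmetry, $\D_t(x,y)\le L$. The strong Feller property follows from \eqref{TV}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Fix $t\le T$ and put
$$\rho=t^{\frac{\sigma+2}{2\theta}} .$$
Theorem \ref{T1}, applied from the initial time $s$, gives a constant $C_1$, independent of $t\le T$, such that
\begin{equation}\label{hol}
\D_{s,t}(x,y)\le C_1\big(\|x-y\|/\rho\big)^{\theta/\sigma},\qquad0\le s\le t/2 .
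\end{equation}
The case $s=0$ is the second bound in \eqref{Psi}. The first bound says that $\D_t(x,y)\le C\|x-y\|/\rho$.

To prove it we use a partial reflection of the noise. This makes the distance either negligible or, with probability $O(\|x-y\|/\rho)$, as large as a shrinking barrier of size at most $\rho$. At that moment we apply \eqref{hol}. Coupling by reflection is due to Lindvall and Rogers \cite{LiR}. Its regularization by a resolvent, and the concave test function used below, come from \cite{W15a}. Here the regularization parameter varies with the current distance.

We also need to transport $\Phi^{-1}(P_{s,t}F)$ along the coupling, rather than $P_{s,t}F$ itself. For this we give both processes the same additional drift. This device is in the spirit of the controlled reflection coupling of \cite{Co}, and of the BMO approach to gradient estimates in \cite{HQ}.

Let $v:[0,t]\times H\to U$ be measurable, with $|v|\le1$, and Lipschitz in the second variable uniformly in the first. Let $\beta$ be a real Brownian motion independent of $W$. With $v_s=v(s,X_s-Y_s)$, consider the system formed by \eqref{eq} and
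\begin{equation}\label{cpl}
\begin{gathered}
\dd Y_s=A(s,Y_s)\dd s+B_s\,\dd\widetilde W_s,\qquad Y_0=y,\\
\dd\widetilde W_s=\dd W_s-v_s\,\dd M_s,\qquad\dd M_s=\la v_s,\dd W_s\ra-\sqrt{2-|v_s|^2}\,\dd\beta_s .
\end{gathered}
\end{equation}
Its noise coefficient is bounded and Lipschitz in Hilbert--Schmidt norm, so Lemma \ref{KR} applies. We have $\dd\la M\ra_s=2\,\dd s$ and $\dd\la W,M\ra_s=v_s\dd s$. By L\'evy's theorem, $\widetilde W$ is a cylindrical Wiener process. The difference $h=X-Y$ solves
\begin{equation}\label{diff}
\dd h_s=\big(A(s,X_s)-A(s,Y_s)\big)\dd s+B_sv_s\,\dd M_s .
\end{equation}
Write $r_s=\|h_s\|/\rho$.

\begin{lem}\label{L2}
Let $F$ be measurable with values in a compact subset of $(0,1)$. There is a probability measure $\Q$, equivalent to $\PP$, under which $M$ is a martingale and, for every stopping time $\tau\le t/2$,
$$\big|\Phi^{-1}(P_tF(x))-\Phi^{-1}(P_tF(y))\big|\le C_1\,\E_\Q\,r_\tau^{\theta/\sigma}.$$
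\end{lem}

\begin{proof}
The variable $F(X_t)$ is a function of $W$, and $F(Y_t)$ is a function of $\widetilde W$. By the Markov property and martingale representation, $P_{s,t}F(X_s)$ and $P_{s,t}F(Y_s)$ have continuous versions which are stochastic integrals with respect to $W$ and $\widetilde W$, respectively. Let $u_s$ and $\tilde u_s$ be their images under $\Phi^{-1}$. These processes are bounded, and It\^o's formula gives
$$\dd u=\la a,\dd W\ra+\tfrac12u|a|^2\dd s,\qquad\dd\tilde u=\la\tilde a,\dd\widetilde W\ra+\tfrac12\tilde u|\tilde a|^2\dd s$$
for some predictable $a,\tilde a$. The martingales $\Phi(u)$ and $\Phi(\tilde u)$ are bounded, and $\Phi'(u)$, $\Phi'(\tilde u)$ are bounded below. Hence $\E[\int_\varsigma^t(|a|^2+|\tilde a|^2)\dd s\,|\,\F_\varsigma]\le C$ for all stopping times $\varsigma\le t$.

Put $g=-\frac12\tilde u\,(a+\tilde a)$. The preceding bound shows that
$$\int_0^\cdot\la g,\dd W\ra+\int_0^\cdot\frac{\la v,g\ra}{\sqrt{2-|v|^2}}\,\dd\beta$$
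is a continuous BMO martingale. Its stochastic exponential is therefore a uniformly integrable martingale \cite[Theorem 2.3]{Ka}. Let $\Q$ be the corresponding measure.

Under $\Q$, the process $W$ acquires the drift $g$, and $M$ acquires the drift $\la v,g\ra-\la v,g\ra=0$. So $M$ is a $\Q$-martingale, and $\widetilde W$ also acquires the drift $g$. The $\Q$-drift of $u-\tilde u$ is thus
$$\la a-\tilde a,g\ra+\tfrac12u|a|^2-\tfrac12\tilde u|\tilde a|^2=\tfrac12|a|^2(u-\tilde u).$$
Consequently $(u_s-\tilde u_s)\exp[-\frac12\int_0^s|a|^2]$ is a bounded $\Q$-martingale, and $|u_0-\tilde u_0|\le\E_\Q|u_\tau-\tilde u_\tau|$. Finally, \eqref{hol} gives $|u_s-\tilde u_s|\le C_1r_s^{\theta/\sigma}$ almost surely for each $s\le t/2$. By continuity this holds for all such $s$ simultaneously.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: the last bound in \eqref{Psi}.} Let $\alpha>2$ and take $v=0$. By \eqref{C1}, $N\ge c\|\cdot\|^\alpha$. Hence $z_s=e^{-\Gamma_s}\|h_s\|^2$ satisfies $z'\le-cz^{\alpha/2}$ on $[0,t]$, and $\|h_{t/2}\|\le Ct^{-1/(\alpha-2)}$. Lemma \ref{L2} with $\tau=t/2$ gives
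\begin{equation}\label{unif}
\D_t(x,y)^2\le Ct^{-\frac{2\theta}{\sigma(\alpha-2)}-\frac{\sigma+2}\sigma}=Ct^{-\frac\alpha{\alpha-2}} .
\end{equation}
So far only \eqref{C1} has been used.

\medskip
\emph{Step 2: choice of the reflection.} Put
$$\eta=\frac\theta{\sigma+3+k/2}\in(0,1).$$
Fix $\lambda\in(0,1)$ and a Lipschitz function $\chi$ with $1_{[\lambda,1]}\le\chi\le1_{[\lambda/2,2]}$. For $h\ne0$ write $r=\|h\|/\rho$ and $\ep=\rho\,t^{-1/2}r^{1-\eta}$. Define $v(s,0)=0$ and
$$v(s,h)=\chi(r)\,\frac\ep{\|h\|}\,B_s^*(B_sB_s^*+\ep^2)^{-1}h .$$
Since $\|B_s^*(B_sB_s^*+\ep^2)^{-1}\|\le1/(2\ep)$, we have $|v|\le1/2$. The cutoff keeps $\ep$ and $\|h\|$ away from $0$ and $\infty$, so $v$ is Lipschitz in $h$, uniformly in $s$.

Suppose that $\lambda\le r\le1$. Write $S=\ep^2(B_sB_s^*+\ep^2)^{-1}$ and $\omega=\omega_s(\ep,h)$. Then $B_sv=t^{-1/2}r^{-\eta}(h-Sh)$, and $\|Sh\|^2\le\la Sh,h\ra=\omega^2\|h\|^2$. Therefore
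\begin{gather*}
\la h,B_sv\ra=t^{-1/2}r^{-\eta}(1-\omega^2)\|h\|^2,\\
\|B_sv\|^2-\frac{\la h,B_sv\ra^2}{\|h\|^2}=\mathrm{dist}(B_sv,\R h)^2\le t^{-1}r^{-2\eta}\omega^2\|h\|^2 .
\end{gather*}
For $h\in V$, condition \eqref{C2} and the identity $\rho^\theta=t^{1+\sigma/2}$ give
$$\frac{\delta_sN(h)}{\|h\|^2}\ge c_1\ep^{-\sigma}\|h\|^{\alpha-2}\omega^k=\frac{c_1}t\,r^{\sigma\eta-\theta}\omega^k,\qquad c_1=\min_{[0,T]}\delta\xi .$$
Apply It\^o's formula to \eqref{diff}, first for $\|h_s\|^2$ and then for its square root. With $c_2=\frac T2\max_{[0,T]}|\gamma|$ we obtain, while $\lambda\le r_s\le1$,
\begin{equation}\label{rad}
\dd r_s\le\frac{r_s}t\Big[c_2-\frac{c_1}2r_s^{\sigma\eta-\theta}\omega^k+r_s^{-2\eta}\omega^2\Big]\dd s+t^{-1/2}r_s^{1-\eta}(1-\omega^2)\,\dd M_s .
\end{equation}
Here the martingale part is exact, and the inequality concerns the drift.

\medskip
\emph{Step 3: a concave function of the distance.} Let $f(r)=r-r^{1+\eta}/(1+\eta)$. If $r^\eta\le1/2$, then
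$$r/2\le f(r)\le r,\qquad1/2\le f'(r)\le1,\qquad f''(r)=-\eta r^{\eta-1}.$$
By \eqref{rad} and $\dd\la M\ra=2\,\dd s$, the drift of $f(r_s)$ in this region is at most $r_sJ/t$, where
$$J=c_2-\frac{c_1}4r^{\sigma\eta-\theta}\omega^k+r^{-2\eta}\omega^2-\eta r^{-\eta}(1-\omega^2)^2,\qquad r=r_s .$$
If $\omega^2\le\eta r^\eta/4$, then $(1-\omega^2)^2\ge3/4$, and so
$$J\le c_2-\frac\eta2r^{-\eta}.$$
If $\omega^2>\eta r^\eta/4$, we use $\sigma\eta-\theta+k\eta/2=-3\eta$ and get
$$J\le c_2+r^{-2\eta}-\frac{c_1}4\Big(\frac\eta4\Big)^{k/2}r^{-3\eta}.$$
Hence there is $\bar r>0$, independent of $t$ and $\lambda$, with $\bar r^\eta\le\eta^2/8$, such that $J\le-\frac\eta4r^{-\eta}$ for all $r\le\bar r$ and $\omega\in[0,1]$. Thus
\begin{equation}\label{drift}
\text{the drift of $f(r_s)$ is at most }-\frac\eta{4t}\,r_s^{-\eta}f(r_s)\quad\text{while }\lambda\le r_s\le\bar r .
\end{equation}

\medskip
\emph{Step 4: the barrier.} If $r_0\ge\bar r$, then \eqref{hol} and $\theta\le\sigma$ already give $\D_t(x,y)\le Cr_0$. Let $0<r_0<\bar r$ and take $\lambda<r_0$. Set
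$$\ell(s)=\bar r\,(1-2s/t)^{1/\eta},\qquad\tau=\inf\{s\ge0:\ r_s\le\lambda\text{ or }r_s\ge\ell(s)\}.$$
Since $\ell$ decreases to $0$ at time $t/2$, we have $\tau<t/2$ and $\ell(\tau)\ge\lambda$. For $s\le\tau$,
$$-\frac{\ell'(s)}{\ell(s)}=\frac{2\bar r^\eta}{\eta t}\,\ell(s)^{-\eta}\le\frac\eta{4t}\,r_s^{-\eta}.$$
Fix $F$, and let $\Q$ be as in Lemma \ref{L2}. Since $M$ is a $\Q$-martingale, \eqref{drift} shows that $f(r_{s\wedge\tau})/\ell(s\wedge\tau)$ is a bounded $\Q$-supermartingale. At time $\tau$ it is at least $1/2$ on the event $\{r_\tau=\ell(\tau)\}$. Hence $\Q(r_\tau=\ell(\tau))\le2r_0/\bar r$. Outside this event $r_\tau=\lambda$, and always $r_\tau\le1$. Lemma \ref{L2} now yields
$$\big|\Phi^{-1}(P_tF(x))-\Phi^{-1}(P_tF(y))\big|\le C_1\big(\lambda^{\theta/\sigma}+2r_0/\bar r\big).$$
Let $\lambda\downarrow0$ and take the supremum over $F$. We get $\D_t(x,y)\le C\|x-y\|/\rho$, which is the first bound in \eqref{Psi}.
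\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\emph{The equation.} Let $H=U=\ell^2$, with unit vectors $(e_n)_{n\ge0}$, and let $b_n=2^{-n}$. Put
$$Be_n=b_ne_n,\qquad N(u)=\|u\|_V^\alpha=\sum_nb_n^{-\sigma}|u_n|^\alpha,\qquad A(u)_n=-b_n^{-\sigma}|u_n|^{\alpha-2}u_n,$$
where $V$ is the space of sequences with $N(u)<\infty$. We recall the inequality
\begin{equation}\label{elem}
\la|a|^{\alpha-2}a-|b|^{\alpha-2}b,\,a-b\ra\ge2^{2-\alpha}|a-b|^\alpha,
\end{equation}
valid in any Hilbert space \cite[Lemma 3.1]{L09}. It gives \eqref{dis} with $\delta=2^{3-\alpha}$ and $\gamma=0$, and $(A1)$--$(A4)$ hold with $q=\alpha$.

Take $k=\alpha+\sigma$. Then $|u_n|^k\le\|u\|^\sigma N(u)b_n^\sigma$. Since $0<\sigma/k<1$, summing two geometric series gives
$$\omega(\ep,u)^2\|u\|^2\le\big(\|u\|^\sigma N(u)\big)^{2/k}\sum_n\min\{1,\ep^2b_n^{-2}\}\,b_n^{2\sigma/k}\le C\big(\ep^\sigma\|u\|^\sigma N(u)\big)^{2/k}.$$
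This is \eqref{C2}.

\medskip
\emph{One coordinate.} The coordinates of the solution are independent, and each solves
$$\dd Z=-b^{-\sigma}|Z|^{\alpha-2}Z\,\dd s+b\,\dd\beta,\qquad b=b_n .$$
Let $Z^z$ be the solution starting from $z\ge0$. The law of $Z_s^0$ is symmetric, and the drift points towards $0$. So It\^o's formula for $\cosh(\lambda Z^0_s)$ and Gronwall's lemma give
\begin{equation}\label{subg}
\E e^{\lambda Z_s^0}=\E\cosh(\lambda Z^0_s)\le e^{\lambda^2b^2s/2},\qquad\lambda\in\R .
\end{equation}
The difference $\Delta=Z^z-Z^0$ stays in $[0,z]$, and it satisfies
$$\Delta'\ge-(\alpha-1)b^{-\sigma}(|Z^0|+z)^{\alpha-2}\Delta .$$
By \eqref{subg}, $\E|Z_s^0|^{\alpha-2}\le C(b^2s)^{(\alpha-2)/2}$. Jensen's inequality therefore gives
\begin{equation}\label{mean}
\E Z_t^z=\E\Delta_t\ge z\exp\big[-C\big(t^{\alpha/2}b^{-\theta}+tz^{\alpha-2}b^{-\sigma}\big)\big],
\end{equation}
where $C$ depends only on $\alpha$.

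\medskip
(i) Let $z=\min\{r,t^{-1/(\alpha-2)}\}$, with $z=r$ if $\alpha=2$. Put
$$b_*=\max\big\{t^{\alpha/(2\theta)},(tz^{\alpha-2})^{1/\sigma}\big\}\le1 .$$
Choose $n$ with $b_*\le b_n<2b_*$, and let $y=re_n$. By comparison and \eqref{mean}, $\E Z_t^r\ge\E Z_t^z\ge c_0z$ with $c_0=e^{-2C}$. Take $F(u)=e^{\lambda u_n}$ with $p\lambda=c_0z/(b_n^2t)$. By Jensen's inequality and \eqref{subg},
$$\log\frac{(P_tF(y))^p}{P_tF^p(0)}\ge p\lambda c_0z-\frac{p^2\lambda^2b_n^2t}2\ge\frac{c_0^2}8\,\frac{z^2}{b_*^2t}.$$
If $z=r$, then $z^2/(b_*^2t)$ is the minimum of the first two entries of \eqref{Psi}. Otherwise $b_*=1$ and it equals the third entry. In both cases it is at least $\Psi(t,r)$.

\medskip
(ii) Now $\theta\le0$ and $b_n\le1$. With $z=b=b_n$, the bound \eqref{mean} gives $\E Z_t^{b_n}\ge c(t)b_n$, where $c(t)>0$ does not depend on $n$. Also $\E|Z_t^{b_n}/b_n|^2\le2(t+1)$. Put $y^j=\sum_{n\ge j}b_ne_n$, so that $y^j\to0$. By the strong law of large numbers for independent variables with bounded variances,
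$$\liminf_{m\to\infty}\frac1m\sum_{n<m}\frac{u_n}{b_n}$$
is at least $c(t)$ for $P_t(y^j,\cdot)$-almost every $u$. It equals $0$ for $P_t(0,\cdot)$-almost every $u$. \qed

\begin{rem}
For $\sigma>\alpha$ this example even satisfies \eqref{C0}, since
$$\|u\|_B^2\le\sum_nb_n^{-2}\min\big\{\|u\|^2,(N(u)b_n^\sigma)^{2/\alpha}\big\}\le C\|u\|^2\big(N(u)\|u\|^{-\alpha}\big)^{2/\sigma}.$$
For these $\sigma$, the function $\Psi$ is thus optimal also within the class considered in \cite{L09}.
\end{rem}

\subsection{Proof of Theorem \ref{T4}}

The bound \eqref{unif} holds under \eqref{C1}. With \eqref{TV} it gives $\sup_{x,y,M}|P_11_M(x)-P_11_M(y)|<1$. So $P_1$ is a strict contraction on probability measures in total variation. Hence $\{P_t\}$ has a unique invariant probability measure $\mu$, and
$$\sup_x|P_tF(x)-\mu(F)|\le Ce^{-\lambda t}\sup|F| .$$
Integrating the first inequality in \eqref{Har}, with $p=2$, against $\mu(\dd x)$ and using \eqref{unif} gives the first estimate of the theorem. The second follows by applying the last display to $P_1F$.

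By \eqref{Har}, for each $t>0$ the measures $P_t(x,\cdot)$, $x\in H$, are mutually equivalent. They are therefore equivalent to $\mu$. By path continuity, any ball centred at $x$ has positive $P_t(x,\cdot)$-measure for small $t$. Thus $\mu$ has full support, and irreducibility follows. \qed

\section{Application to examples}

The following lemma reduces \eqref{C2} to a one-sided bound on the covariance of the noise.

\begin{lem}\label{L3}
Let $\mathcal L$ be a self-adjoint operator on $H$ with $\mathcal L\ge\lambda_1>0$ and $V\subset D(\mathcal L^{1/2})$. Suppose that $N(u)\ge c\|\mathcal L^{1/2}u\|^\alpha$ and $BB^*\ge c\mathcal L^{-\kappa}$ for some $c,\kappa>0$. Then \eqref{C2} holds with $\sigma=\alpha/\kappa$ and $k=\max\{\alpha,\sigma\}$.
\end{lem}

\begin{proof}
Let $\vartheta=\min\{1,1/\kappa\}$. Inversion reverses the order of positive operators, so in the sense of quadratic forms
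$$\ep^2(BB^*+\ep^2)^{-1}\le\ep^2(c\mathcal L^{-\kappa}+\ep^2)^{-1}\le(\ep^2\mathcal L^\kappa/c)^\vartheta .$$
Since $\kappa\vartheta\le1$, Jensen's inequality gives
$$\omega(\ep,u)\le C\ep^\vartheta\big(\|\mathcal L^{1/2}u\|/\|u\|\big)^{\kappa\vartheta}.$$
Raising this to the power $k=\alpha/(\kappa\vartheta)$ proves the claim.
\end{proof}

From now on $\Lambda\subset\R^d$ is a bounded domain, $\mathcal L=-\Delta$ has Dirichlet boundary conditions, and $U=H$. We take
$$B=(-\Delta)^{-\kappa/2},\qquad\kappa>d/2,$$
which is Hilbert--Schmidt. Any Hilbert--Schmidt operator with $BB^*\ge c(-\Delta)^{-\kappa}$ would do in the three examples. In each of them \eqref{C0} would force $\kappa\le1$, and hence $d=1$.

\begin{exa}[Stochastic $p$-Laplace equation]\label{E1}
We denote the exponent by $\alpha>2$. Let $H=L^2(\Lambda)$ and $V=W_0^{1,\alpha}(\Lambda)$, and consider
\begin{equation}\label{pL}
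\dd X_t=\mathrm{div}\big(|\nabla X_t|^{\alpha-2}\nabla X_t\big)\dd t+B\,\dd W_t .
\end{equation}
Conditions $(A1)$--$(A4)$ are checked in \cite[Section 4.1]{PR}. By \eqref{elem}, condition \eqref{dis} holds with $N(u)=\|\nabla u\|_{L^\alpha}^\alpha\ge c\|\mathcal L^{1/2}u\|^\alpha$. By Lemma \ref{L3}, Theorems \ref{T1}, \ref{T2} and \ref{T4} apply whenever
\begin{equation}\label{range}
\frac d2<\kappa<\frac\alpha{\alpha-2}.
\end{equation}
In particular, for $t\le1$,
\begin{equation}\label{ex}
(P_tF(y))^p\le P_tF^p(x)\exp\Big[\frac{Cp}{p-1}\,\|x-y\|^2\,t^{-\frac{\alpha+2\kappa}{\alpha-\kappa(\alpha-2)}}\Big].
\end{equation}
The range \eqref{range} is nonempty for every $\alpha>2$ if $d\le2$, and for $\alpha<2d/(d-2)$ if $d\ge3$. One may add to the drift a term $\lambda X-c|X|^{q-2}X$ with $\lambda\in\R$, $c\ge0$ and $1<q\le\alpha$.
\end{exa}

\begin{exa}[Stochastic porous media equation]\label{E2}
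Let $\alpha>2$, $H=H^{-1}(\Lambda)$ and $V=L^\alpha(\Lambda)$, and consider
\begin{equation}\label{pm}
\dd X_t=\Delta\big(|X_t|^{\alpha-2}X_t\big)\dd t+B\,\dd W_t .
\end{equation}
Again $(A1)$--$(A4)$ hold by \cite[Section 4.1]{PR}, and \eqref{dis} holds with $N(u)=\|u\|_{L^\alpha}^\alpha$. Since $\|\mathcal L^{1/2}u\|=\|u\|_{L^2}$, the same three theorems and \eqref{ex} hold in the range \eqref{range}. The case $d=\kappa=1$ is space-time white noise. There the known exponent $\|x-y\|^{4/\alpha}t^{-(\alpha+2)/\alpha}$ of \cite{W07} is improved, for $\|x-y\|<t^{(\alpha+2)/4}$, to $\|x-y\|^2t^{-(\alpha+2)/2}$.
\end{exa}

\begin{exa}[Stochastic reaction-diffusion equation]
Let $H=L^2(\Lambda)$ and $V=W_0^{1,2}(\Lambda)\cap L^q(\Lambda)$ with $q\ge2$. For $\lambda\in\R$ and $c>0$ consider
$$\dd X_t=\big(\Delta X_t+\lambda X_t-c|X_t|^{q-2}X_t\big)\dd t+B\,\dd W_t .$$
We used $(A1)$--$(A4)$ only through Lemma \ref{KR}. Here that lemma is replaced by its version in \cite{Zh} for a sum of two operators with different exponents. Condition \eqref{dis} holds with $N(u)=\|\nabla u\|_{L^2}^2$, so $\alpha=2$ and $\sigma=2/\kappa$. Theorem \ref{T1} gives
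$$(P_tF(y))^p\le P_tF^p(x)\exp\Big[\frac{Cp}{p-1}\,\frac{\|x-y\|^2}{t^{1+\kappa}}\Big],\qquad t\le1,$$
in every dimension, for every $q\ge2$ and every $\kappa>d/2$.
\end{exa}

For $\alpha>2$, Theorem \ref{T3} shows that the upper bound in \eqref{range} cannot be relaxed using only \eqref{dis} and \eqref{C2}. The next result shows that it cannot be dropped for the concrete equations either.

\begin{prp}\label{P}
Consider \eqref{pL} or \eqref{pm} on $\Lambda=(0,\pi)^d$, and suppose that
$$\alpha>2+\frac4d,\qquad\kappa>\frac d2+\frac\alpha{\alpha-2}.$$
Then for every $t>0$ there are points $y^n\to0$ and Borel sets $M_n$ such that $P_t1_{M_n}(y^n)\ge e^{-o(n)}$ and $P_t1_{M_n}(0)\le2e^{-n/8}$. Hence no inequality $(P_tF(y))^p\le CP_tF^p(0)$, with $p>1$, holds uniformly for $y$ in a neighbourhood of $0$.
\end{prp}

\begin{proof}
The idea is that exponentially many small oscillating initial data survive until time $t$, on an event whose probability is not exponentially small.

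Let $(e_j)_{j\ge1}$ be the usual sine eigenbasis, normalized in $H$ and ordered by the eigenvalues $\lambda_j\asymp j^{2/d}$. Then $BW=\sum_jb_j\beta_je_j$ with $b_j=\lambda_j^{-\kappa/2}$ and independent Brownian motions $\beta_j$. Let $G=\nabla$ for \eqref{pL}, and let $G$ be the identity for \eqref{pm}. In both cases
$$\|u\|_V=\|Gu\|_{L^\alpha},\qquad\la A(u),v\ra=-\int_\Lambda|Gu|^{\alpha-2}Gu\cdot Gv,\qquad\|Ge_j\|_\infty\le Cj^{1/d}.$$
For independent symmetric variables $\zeta_j$, the Khintchine and Minkowski inequalities give
\begin{equation}\label{Kh}
\E\Big\|\sum_j\zeta_je_j\Big\|_V^\alpha\le C\Big(\sum_jj^{2/d}\,(\E|\zeta_j|^\alpha)^{2/\alpha}\Big)^{\alpha/2}.
\end{equation}

Put $\vartheta=(\kappa-1)/d$ and $\nu=4/(d(\alpha-2))$. The hypotheses say that $\nu<\min\{1,2\vartheta-1\}$. For a small $\ep>0$, fixed below, set
$$a=\ep n^{-\nu/2},\qquad r=an^{-1/d},\qquad c_j=j^{1/d}b_j\asymp j^{-\vartheta},\qquad S=\sum_{j\le n}c_j .$$
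Then $a^\alpha=\ep^{\alpha-2}r^2$. Since $S\le Cn^{(1-\vartheta)_+}\log n$, we have as $n\to\infty$
\begin{equation}\label{small}
\sum_{j>n}c_j^2=o(a^2),\qquad S^2/a^2=o(n).
\end{equation}
Below, $C$ is independent of $n$ and $\ep$, and $n$ is large depending on $\ep$. Let $\Pi$ be the orthogonal projection onto the span of $e_{n+1},\dots,e_{2n}$.

\emph{An event on which the noise is small.} Let $x_j^2=a^2/(c_jS)$ and
$$E=\Big\{\sup_{s\le t}|\beta_j(s)|\le x_j\text{ for all }j\le n\Big\}.$$
Stopping the martingale $e^{\pi^2s/(8x^2)}\cos(\pi\beta(s)/(2x))$ shows that $\PP(\sup_{s\le t}|\beta(s)|\le x)\ge e^{-\pi^2t/(8x^2)}$. Since $\sum_{j\le n}x_j^{-2}=S^2/a^2$, we get $\PP(E)\ge e^{-o(n)}$.

Conditionally on $E$, the $\beta_j$ are still independent and symmetric. Moreover $\sum_{j\le n}c_j^2x_j^2=a^2$. So \eqref{Kh} and \eqref{small} give
$$\E\Big[\int_0^t\|BW_s\|_V^\alpha\dd s\,\Big|\,E\Big]\le Ca^\alpha,\qquad\E\big[\|\Pi BW_t\|^2\,\big|\,E\big]\le tn^{-2/d}\sum_{j>n}c_j^2=o(r^2).$$
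By Markov's inequality there is an event $E'\subset E$ with $\PP(E')\ge\PP(E)/2$ on which
$$\int_0^t\|BW_s\|_V^\alpha\dd s\le Ca^\alpha,\qquad\|\Pi BW_t\|\le r/10 .$$

\emph{The initial data.} Consider the $2^n$ points $y=rn^{-1/2}\sum_{j=n+1}^{2n}\pm e_j$, all of norm $r$. By \eqref{Kh}, at least half of them satisfy $\|y\|_V^\alpha\le Ca^\alpha$. By Hoeffding's inequality, a Hamming ball of radius $n/4$ contains at most $2^ne^{-n/8}$ sign patterns. A greedy choice therefore gives a set $\mathcal Y$ of at least $e^{n/8}/2$ such points with mutual distances greater than $r$.

\emph{Survival.} Let $X$ start from $y\in\mathcal Y$, and put $Z=X-y-BW$. Then $Z_0=0$ and $Z'=A(X)$, so
$$\frac\dd{\dd s}\|Z_s\|^2\le-2\|X_s\|_V^\alpha+2\|X_s\|_V^{\alpha-1}\|y+BW_s\|_V\le2\|y+BW_s\|_V^\alpha .$$
On $E'$ this gives $\|Z_t\|^2\le Ca^\alpha=C\ep^{\alpha-2}r^2$. We fix $\ep$ so that the right side is at most $r^2/100$. Then on $E'$ the point $X_t$ lies in
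$$M_y=\{u:\|\Pi u-y\|\le r/5\}.$$
Thus $P_t1_{M_y}(y)\ge\PP(E')\ge e^{-o(n)}$ for every $y\in\mathcal Y$. The sets $M_y$ are disjoint, so one of them satisfies $P_t1_{M_y}(0)\le2e^{-n/8}$. Since $r\to0$ as $n\to\infty$, the proof is complete.
\end{proof}

\begin{rem}
Theorems \ref{T2} and \ref{T3} settle the problem for the abstract class defined by \eqref{dis} and \eqref{C2}. For the particular equations \eqref{pL} and \eqref{pm} a gap remains between \eqref{range} and Proposition \ref{P}. For instance, we do not know whether the Harnack inequality holds when $\kappa>d/2$ and $\frac\alpha{\alpha-2}\le\kappa\le\frac d2+\frac\alpha{\alpha-2}$. Proposition \ref{P} also does not decide the strong Feller property.
\end{rem}

\end{document}
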